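\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fK}{{\mathfrak K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{{\tt d}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\oline}{\overline}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
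\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{On the thermal representations of gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the identity component of the group of compactly supported sections of a bundle of compact simple $1$-connected Lie groups over a manifold $M$, and let $\R$ act on $G$ through a flow of bundle automorphisms. We classify the smooth factorial KMS states of $G$ and of its central extensions. There is no hypothesis on $M$ or on the flow, which may have fixed points and non-compact orbits. Every such state is a tensor product over a locally finite family of closed orbits. A periodic orbit contributes a character of an affine Kac--Moody algebra, a fixed point contributes a Gibbs state of the group of $1$-jets, and a line contributes one type $\mathrm{III}_1$ state for each level. For compact $M$ all these states are Gibbs states, and we obtain, for every flow, the list of irreducible positive energy representations with a smooth character.
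\end{abstract}

\section{Introduction}

Suppose that a one-parameter group $\alpha$ of automorphisms of a group $G$ is implemented in an irreducible unitary representation $\rho$ by $e^{itH}$, where $e^{-\beta H}$ is of trace class. Then $\rho$ is determined by the \emph{Gibbs state}
\begin{equation}\label{eq:gibbs}
\phi(g)=\frac{\tr(\rho(g)e^{-\beta H})}{\tr(e^{-\beta H})}.
\end{equation}
The normalized characters of compact groups and of loop groups are of this form (\cite{PS86,Ka90}). A Gibbs state satisfies the KMS condition, formally $\phi(g\,\alpha_{i\beta}(h))=\phi(hg)$, which involves only $G$ and $\alpha$. In this paper we find all its smooth factorial solutions when $G$ is a gauge group.

Our setting is the following. Let $\cK\to M$ be a smooth bundle of Lie groups over a second countable manifold, whose fibre $K$ is compact, simple and $1$-connected. We write $\fK$ for the bundle of Lie algebras, and put
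\[ G:=\Gamma_c(M,\cK)_0,\qquad \g:=\Gamma_c(M,\fK). \]
A smooth flow of automorphisms of $\cK$ covers the flow of a vector field $v$ on $M$. It induces automorphisms $\alpha_t$ of $G$ and $\g$, whose generator $D$ satisfies $D(f\xi)=fD\xi+v(f)\xi$. We fix $\beta>0$. A \emph{thermal representation} is a projective unitary representation of $G$ with a smooth, cyclic and separating vector whose modular group implements $\alpha_{-\beta t}$ (Definition~\ref{def:thermal}). These are the GNS representations of the smooth $\beta$-KMS states of central extensions of $G$ by~$\T$.

An orbit $O$ of $v$ which is closed in $M$ carries the following thermal representations.
\begin{itemize}
\item If $O=\{x\}$ is a fixed point, there are Gibbs states of the group of $1$-jets at $x$. They are labelled by an irreducible representation of $K$ and a bivector $b\in\Lambda^2T_xM$ subject to an explicit positivity condition.
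\item If $O$ is periodic, there are the Gibbs states of the highest weight representations of the twisted loop group $\Gamma(O,\cK)$.
\item If $O\cong\R$, there is one for each level $k\in\N=\{1,2,\dots\}$, obtained by restricting the vacuum representation of the loop group to a half-line.
\end{itemize}
Our main result says that the factorial thermal representations are exactly the tensor products of these over locally finite families of closed orbits (Theorem~\ref{thm:class}). For compact $M$, every factorial KMS state therefore has the form \eqref{eq:gibbs} (Corollary~\ref{cor:compact}).

To reach the fixed points, we first show that every invariant normal subgroup splits a factorial thermal representation into a tensor product (Theorem~\ref{thm:split}). Gauge transformations then act on each factor by inner automorphisms, so that they cannot move central sequences. This excludes orbits accumulating at fixed points, as well as infinitely many oscillators over a compact set of fixed points. It is the main step towards the Localization Theorem~\ref{thm:loc}.

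Spectral tools for representations of groups $G\rtimes_\alpha\R$ were developed by Neeb, Salmasian and Zellner \cite{NSZ15}, with the classification of positive energy representations in view. For gauge groups, the closest earlier work is the memoir \cite{JN24} of Janssens and Neeb. For flows without fixed points, they localize positive energy representations on one-dimensional orbits. They classify them for compact $M$, and under conditions on ground states for non-compact $M$. Proposition~\ref{prop:regular} follows their plan of first producing an invariant measure and then proving that it is integral; we replace their operator estimates by a correlation inequality of the kind found by Roepstorff \cite{Ro76}. Niestijl \cite{Ni23} began the study of KMS representations at a fixed point, and gave sufficient conditions for a representation of a jet group to factor through $2$-jets. Diffeomorphism groups are treated in \cite{JNi24}, and type~I KMS states of finite dimensional Lie groups in \cite{Si23}. For conformal nets, where local normality is assumed, the counterparts of Propositions~\ref{prop:circle} and~\ref{prop:line} are due to Longo and Tanimoto \cite{LT18} and to Camassa, Longo, Tanimoto and Weiner \cite{CLTW12}.

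We do not classify all positive energy representations in the presence of fixed points. For the trivial flow that would mean all smooth unitary representations of~$G$. Corollary~\ref{cor:compact} does remove the hypothesis on fixed points from the classification in \cite{JN24} for representations which have a smooth character.

\section{The Splitting Theorem}

Scalar products are linear in the second argument. The standard facts (M1)--(M3) and (G1)--(G3) are collected in the appendix.

\begin{dfn}\label{def:thermal}
Let $\oline\rho\colon G\to\PU(\cH)$ be a homomorphism and $\Omega\in\cH$ a unit vector. Write $\rho(g)$ for any unitary representing $\oline\rho(g)$, and $\cM$ for the von Neumann algebra generated by these unitaries. We call $(\rho,\cH,\Omega)$ a \emph{thermal representation} if
\begin{itemize}
\item[(a)] $\Omega$ is cyclic and separating for $\cM$,
\item[(b)] writing the modular operator as $\Delta=e^{-\beta L}$ and $U_t:=e^{itL}$, we have $U_t\oline\rho(g)U_t^*=\oline\rho(\alpha_tg)$,
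\item[(c)] the map $G\to\mathbb P(\cH)$, $g\mapsto[\rho(g)\Omega]$, is smooth.
\end{itemize}
It is \emph{factorial} if $\cM$ is a factor. Equivalences are required to preserve $\Omega$. We put $\phi:=\la\Omega,\cdot\,\Omega\ra$, and denote the modular conjugation by $J$.
\end{dfn}

By \cite[Thm.~4.3]{JN19}, $\rho$ is a smooth representation of a central Lie group extension $\hat G$ of $G$ by $\T$. The space $\cH^\infty$ of smooth vectors contains $\cM'\Omega$. The local section of $\hat G$ given by $\phi(\rho(g))>0$ is equivariant, so that $\alpha$ lifts smoothly and $\Omega$ is smooth for $\hat G\rtimes\R$. For $\xi\in\g$, let $\dd\rho(\xi)$ be the skew-adjoint generator of the lift of $\oline\rho(\exp r\xi)$ with $\phi(\dd\rho(\xi))=0$. Then $U_t\dd\rho(\xi)U_t^*=\dd\rho(\alpha_t\xi)$, and on $\cH^\infty$ we have
\begin{align}
[\dd\rho(\xi),\dd\rho(\eta)]&=\dd\rho([\xi,\eta])+i\omega(\xi,\eta),\label{eq:comm}\\
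e^{\dd\rho(\xi)}\dd\rho(\eta)e^{-\dd\rho(\xi)}&=\dd\rho(e^{\ad\xi}\eta)+i\int_0^1\omega(\xi,e^{r\ad\xi}\eta)\,dr,\label{eq:conj}
\end{align}
where $\omega(\xi,\eta)=-2\,\mathrm{Im}\la\dd\rho(\xi)\Omega,\dd\rho(\eta)\Omega\ra$ is a continuous $\alpha$-invariant cocycle. Differentiating $J\Delta^{1/2}\rho(g)\Omega=\rho(g)^*\Omega$ gives
\begin{equation}\label{eq:tomita}
J\Delta^{1/2}A\Omega=A^*\Omega\quad\mbox{ for every polynomial $A$ in the operators }\dd\rho(\xi).
\end{equation}

As $\Omega$ is separating, $\dd\rho(\xi)\Omega=0$ implies $\dd\rho(\xi)=0$. Thus $\ker\dd\rho$ is a closed invariant ideal, and $\omega(\ker\dd\rho,\g)=0$. By \eqref{eq:conj},
\begin{equation}\label{eq:weyl}
e^{\dd\rho(\xi)}e^{\dd\rho(\eta)}=e^{i\omega(\xi,\eta)}e^{\dd\rho(\eta)}e^{\dd\rho(\xi)}\quad\mbox{ if }\quad\dd\rho([\xi,\eta])=0.
\end{equation}
If $\xi$ and $\eta$ have disjoint supports, then $\omega(\xi,\eta)=0$ by perfectness and the cocycle identity. We write $\supp\rho$ for the support of the distribution $\xi\mapsto\dd\rho(\xi)\Omega$. It is a closed invariant subset of $M$.

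\begin{lem}\label{lem:energy}
The symmetric form $\cE(\xi,\eta):=\omega(D\xi,\eta)$ has the following properties, where $\cE(\xi):=\cE(\xi,\xi)$.
\begin{itemize}
\item[\rm(a)] $\cE(\xi)\geq0$, and $\cE(\xi)=0$ implies $\omega(\xi,\g)=0$.
\item[\rm(b)] $\|\dd\rho(\alpha_t\xi-\xi)\Omega\|^2\leq c\,\cE(\xi)$, where $c$ depends only on $t$ and $\beta$.
\item[\rm(c)] The energy $E(\xi):=\la e^{\dd\rho(\xi)}\Omega,Le^{\dd\rho(\xi)}\Omega\ra$ equals $\int_0^1(1-r)\,\omega(e^{-r\ad\xi}D\xi,\xi)\,dr$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\sigma$ be the spectral measure of $L$ in $\dd\rho(\xi)\Omega$. By \eqref{eq:tomita}, $d\sigma(-p)=e^{-\beta p}d\sigma(p)$. Since $\dd\rho(D\xi)\Omega=iL\dd\rho(\xi)\Omega$, we get
\[ \cE(\xi)=2\int p\,d\sigma(p)=2\int p\tanh(\beta p/2)\,d\sigma(p). \]
This gives positivity, and also (b), because $|e^{itp}-1|^2$ is bounded by a multiple of $p\tanh(\beta p/2)$. If $\cE(\xi)=0$, then $\Delta$ fixes $\dd\rho(\xi)\Omega$, and \eqref{eq:tomita} shows that $\la\dd\rho(\xi)\Omega,\dd\rho(\eta)\Omega\ra$ is real. For (c), use $[L,\dd\rho(\xi)]=-i\dd\rho(D\xi)$. The function $r\mapsto E(r\xi)$ and its derivative vanish at $0$, and its second derivative is $\omega(e^{-r\ad\xi}D\xi,\xi)$ by \eqref{eq:comm} and \eqref{eq:conj}.
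\end{proof}

\begin{thm}[Splitting Theorem]\label{thm:split}
Let $\rho$ be a factorial thermal representation, and $\fn\subseteq\g$ a subspace invariant under $\Ad(G)$ and $\alpha$. Then the von Neumann algebra $\cN$ generated by $e^{\dd\rho(\fn)}$ is a factor. Moreover, $\rho\cong\rho_1\otimes\rho_2$ with factorial thermal representations satisfying $\rho_1(G)''\otimes\1=\cN$ and $\dd\rho_2(\fn)=0$.
\end{thm}

\begin{proof}
The modular group preserves $\cN$, so that (M2) provides a $\phi$-preserving conditional expectation $P\colon\cM\to\cN$. If $u=\rho(g)$ and $\theta=\Ad u|_\cN$, then
\begin{equation}\label{eq:inter}
P(u)a=\theta(a)P(u)\quad\mbox{ for }\quad a\in\cN.
\end{equation}
Apply this to $u_r=e^{r\dd\rho(\xi)}$, $\xi\in\g$, and let $y,z$ be central in $\cN$. We get $\phi(y(\theta_r(z)-z)u_r)=0$, hence
\[ |\phi(y(\theta_r(z)-z))|\leq\|(\theta_r(z)-z)^*y^*\Omega\|\,\|(\1-u_r)\Omega\|=o(r). \]
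Replacing $z$ by its translates, we see that $r\mapsto\phi(y\theta_r(z))$ is constant. Therefore $\theta_r(z)=z$, so that $z$ is central in $\cM$. Thus $\cN$ is a factor.

For $g$ near $\1$ we have $\phi(u)\neq0$, hence $P(u)\neq0$. By \eqref{eq:inter}, $P(u)$ is a multiple of a unitary $u_1\in\cN$ implementing $\theta$. Then $u=u_1u_2$ with $u_2\in\cN^c:=\cN'\cap\cM$. As $G$ is connected, every $\rho(g)$ has such a factorization, unique up to scalars. Since $P(\cN^c)=\C\1$, we have $\phi(ab)=\phi(a)\phi(b)$ for $a\in\cN$, $b\in\cN^c$. Consequently
\[ \cH\cong\oline{\cN\Omega}\otimes\oline{\cN^c\Omega},\qquad \Omega=\Omega_1\otimes\Omega_2,\qquad\cM\cong\cN\mathbin{\oline\otimes}\cN^c, \]
and $\rho=\rho_1\otimes\rho_2$, where $\rho_1$ generates $\cN$ and $\rho_2$ generates $\cN^c$. The modular group factorizes as well, which gives (b) of Definition~\ref{def:thermal} for both factors. Condition (c) holds because the Segre map of projective spaces is a smooth embedding.
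\end{proof}

\begin{rmk}\label{rmk:support}
Let $V$ be a relatively open invariant subset of $\supp\rho$. The theorem, applied to $\fn=\{\xi:\supp\xi\cap\supp\rho\subseteq V\}$, gives $\rho\cong\rho_V\otimes\rho^V$ with
\[ V\subseteq\supp\rho_V\subseteq\oline V,\qquad \supp\rho^V\subseteq(\supp\rho)\setminus V. \]
Indeed, $\supp\rho$ is the union of the two supports, and sections supported outside $\oline V$ commute with $\cN$ by \eqref{eq:weyl}.
\end{rmk}

\begin{lem}\label{lem:central}
In the situation of Theorem~\ref{thm:split}, there do not exist $g\in G$ and sequences $\xi_n,\eta_n\in\fn$ with all of the following properties:
\begin{itemize}
\item[\rm(i)] $\dd\rho([\xi_n,\eta_n])=0$ and $\omega(\xi_n,\eta_n)=\pm\pi/2$.
\item[\rm(ii)] The energies $E(\xi_n)$ and $E(\eta_n)$ are bounded.
\item[\rm(iii)] $\Ad(g)\xi_n=-\xi_n$.
\item[\rm(iv)] $\cN$ is generated by unitaries each of which commutes with almost all $e^{\dd\rho(\xi_n)}$.
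\end{itemize}
\end{lem}

\begin{proof}
Suppose that they exist, and put $a_n:=e^{\dd\rho(\xi_n)}$, $b_n:=e^{\dd\rho(\eta_n)}$. By (ii) and Lemma~\ref{lem:uniform}, for each $\eps>0$ there is a $c_\eps$ with
\begin{equation}\label{eq:unif}
\|ya_n\Omega\|+\|yb_n\Omega\|\leq c_\eps\|y\Omega\|+\eps\|y\|\quad\mbox{ for }\quad y\in\cM,\ n\in\N.
\end{equation}
Together with (iv) and Kaplansky's density theorem, this implies $(wa_n-a_nw)\Omega\to0$ for every $w\in\cN$. For $w=\rho_1(g)^*$, (iii) yields $w^*a_nw=z_na_n^{-1}$ with $z_n\in\T$. Hence $(a_n^2-z_n)\Omega\to0$, and then $(a_n^2-z_n)b_n\Omega\to0$ by \eqref{eq:unif}. But $a_n^2b_n=-b_na_n^2$ by (i), so that $(a_n^2+z_n)\Omega\to0$. This contradicts $|z_n|=1$.
\end{proof}

\section{The Localization Theorem}

In this section, $\rho$ is a factorial thermal representation, $F:=\{x\in M:v(x)=0\}$, and $S:=(\supp\rho)\setminus F$. Let $\kappa$ be the invariant scalar product on $\fk=\mathop{\bf L}(K)$ for which the coroots of the long roots have square length $2$. Orbits are parametrized by the time $s$ of the flow.

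\begin{prop}\label{prop:regular}
The set $S$ is a closed embedded one-dimensional submanifold of $M\setminus F$, possibly empty. Every $\xi\in\Gamma_c(M\setminus F,\fK)$ which vanishes on $S$ lies in $\ker\dd\rho$. There are a locally constant function $k\colon S\to\N$ and a section $m$ of $\fK|_S$ with $Dm=0$ such that
\begin{equation}\label{eq:cocycle}
\omega(\xi,\eta)=\int_S\Big(\frac k{2\pi}\,\kappa(\xi,D\eta)+\kappa(m,[\xi,\eta])\Big)\,ds\quad\mbox{ for }\quad\xi,\eta\in\Gamma_c(M\setminus F,\fK).
\end{equation}
On an embedded arc in $S$ of duration $\delta$, we have $\|\ad m\|\leq ck/\delta$ with an absolute constant $c$.
\end{prop}

\begin{proof}
We work in a flow box $B\times(0,3\delta)$ with coordinates $(y,s)$, over which $\cK$ is trivialized so that $D=\partial_s$. The smaller boxes $B\times(0,\delta)$ cover $M\setminus F$.

\textbf{Step 1.} By (G1), $\omega(\xi,\eta)=\lambda(\kappa(\xi,d\eta))+m([\xi,\eta])$ in the box, where the current $\lambda$ and the distribution $m$ are unique, hence independent of $s$. For $\xi=fX$, $X\in\fk$, Lemma~\ref{lem:energy}(a) gives $\lambda(\partial_sf\,df)\geq0$. Add these inequalities for the real and imaginary parts of $he^{in(as+b\cdot y)}$, with $h$ real, and let $n\to\infty$. For the components of $\lambda$ we obtain
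\[ a^2\lambda_s(h^2)+a\sum_ib_i\lambda_i(h^2)\geq0\quad\mbox{ for all }a,b. \]
Thus $\lambda_i=0$, and $\lambda_s=\frac1{2\pi}\mu\otimes ds$ for a positive Radon measure $\mu$ on $B$. The operators $\dd\rho_0(\xi):=\dd\rho(\xi)+im(\xi)$ satisfy \eqref{eq:comm} and \eqref{eq:conj} with the cocycle
\[ \omega_\mu(\xi,\eta):=\frac1{2\pi}\iint\kappa(\xi,\partial_s\eta)\,ds\,d\mu. \]

\textbf{Step 2.} Let $X\in\fk$ satisfy $e^{\ad Y}X=-X$ for some $Y\in\fk$. The conjugates of a coroot have this property, so that $\fk$ has a basis $(X_i)$ of such elements. We claim that, for functions $f_n$ supported in a fixed compact subset of $B\times(0,\delta)$,
\begin{equation}\label{eq:cont}
\iint|\partial_sf_n|^2\,ds\,d\mu\to0\quad\mbox{ implies }\quad e^{\dd\rho_0(f_nX)}\to\1\ \mbox{ strongly}.
\end{equation}
Put $\xi_n:=f_nX/2$ and $\xi_n':=\alpha_{-2\delta}\xi_n$, which is supported in $B\times(2\delta,3\delta)$. We have $m(\xi_n-\xi_n')=0$ and $\cE(\xi_n)\to0$. Since $\Omega$ is separating, Lemma~\ref{lem:energy}(b) shows that $u_n:=e^{\dd\rho_0(\xi_n-\xi_n')}\to\1$ strongly. Let $h:=\exp(\chi Y)$, where $\chi$ has compact support in the box, and equals $0$ near the supports of all $\xi_n$ and $1$ near those of all $\xi_n'$. By \eqref{eq:conj}, $\rho(h)u_n\rho(h)^*=e^{\dd\rho_0(\xi_n+\xi_n')}$. Hence $e^{\dd\rho_0(f_nX)}=u_n\rho(h)u_n\rho(h)^*\to\1$.

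Constant sequences in \eqref{eq:cont} show that $\dd\rho$ kills the sections in the smaller box which vanish on $\supp\mu\times(0,\delta)$.

\textbf{Step 3.} We show that $\mu(C)\in\Z$ for every compact $C\subseteq B$. Choose $\chi_n\in C_c^\infty(B,[0,1])$, equal to $1$ on $C$, with supports decreasing to $C$. The sets $T_n:=\{0<\chi_n<1\}$ satisfy $\mu(T_n)\to0$. With $\Phi$ from (G2), define maps from the unit square to $G$ by
\[ \Psi_n(a,b)(y,s):=\Phi(\chi_n(y)a,b)(s). \]
They equal $\1$ on three sides. The fourth side is a closed curve $\gamma_n(b):=\Psi_n(1,b)$ of sections which equal $\1$ outside $T_n\times(0,\delta)$. Lift it to $\hat G$ so that its left logarithmic derivative is $\dd\rho_0(\gamma_n^{-1}\partial_b\gamma_n)$. By Stokes' Theorem, the holonomy is $\exp(\pm i\int\Psi_n^*\omega_\mu)$, and by (G2) it tends to $e^{\pm2\pi i\mu(C)}$.

We compute this limit in a second way. There is a subdivision $(b_j)$ of $[0,1]$, independent of $n$, for which coordinates of the second kind on $K$ give
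\[ \gamma_n(b_j)^{-1}\gamma_n(b)=\prod_i\exp(f_{n,i,b}X_i)\quad\mbox{ for }\quad b_j\leq b\leq b_{j+1}. \]
The functions $f_{n,i,b}$ vanish outside $T_n\times(0,\delta)$, and their derivatives in $s$ and $b$ are bounded uniformly in $n$. By \eqref{eq:conj} for $\omega_\mu$, the logarithmic derivative of $b\mapsto\prod_ie^{\dd\rho_0(f_{n,i,b}X_i)}$ differs from that of our lift by a scalar $O(\mu(T_n))$. Up to a phase tending to $1$, the holonomy is therefore a product of a fixed number of unitaries, each tending to $\1$ by \eqref{eq:cont}. Thus $\mu(C)\in\Z$.

\textbf{Step 4.} It follows that $\mu$ is a locally finite sum of point masses with weights $k\in\N$. With Step 2 and a partition of unity, this proves the assertions on $S$ and $\ker\dd\rho$. By perfectness, $m$ kills the sections vanishing on $S$. Being independent of $s$, it is given by a section with $Dm=0$, and \eqref{eq:cocycle} follows.

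For the last assertion, identify with $\C$ a plane in $\fk$ on which $\ad m$ acts as $ia$, where $a=\|\ad m\|$. Fix a non-zero real $\chi\in C_c^\infty((0,1))$, and let $\xi(s)=\chi(s/\delta)e^{is/\delta}$ on the arc. Then $\cE(\xi)\geq0$ reads $a\int\chi^2\leq\frac k{2\pi\delta}\int(\chi^2+\chi'^2)$.
\end{proof}

\begin{prop}\label{prop:closed}
The set $S$ is closed in $M$.
\end{prop}

\begin{proof}
Suppose that $x_n\in S$ converge to $x\in F$. The periods of non-constant periodic orbits staying near $x$ are bounded from below. Indeed, in a chart their velocity $w$ has mean zero and satisfies $|\dot w|\leq c|w|$, so that the period is at least $1/c$. Hence there is a $\delta>0$ such that, for large $n$, the arcs $I_n$ of duration $\delta$ starting at $x_n$ are embedded. They converge uniformly to $x$. Let $k_n$ be the value of $k$ on $I_n$.

Trivialize $\cK$ near $x$, and regard a unit vector $X\in\fk$ conjugate to $-X$ as a constant section. There is a $g\in G$ with $\Ad(g)X=-X$ near $x$. Fix $f_1,f_2\in C_c^\infty((0,\delta))$ with $\int f_1f_2'=\pi^2$. Let $\xi_n$ and $\eta_n$ be multiples of $X$ by functions, equal to $k_n^{-1/2}f_1X$ and $k_n^{-1/2}f_2X$ on $I_n$ and zero on the rest of $S$. We may choose their supports to be disjoint from $F$ and to converge to $x$.

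We apply Lemma~\ref{lem:central} to $\fn=\Gamma_c(M\setminus F,\fK)$. Conditions (iii) and (iv) are clear, and (i) follows from \eqref{eq:cocycle} and $\kappa(X,DX)=0$. On $I_n$, the sections $\xi_n,\eta_n,D\xi_n,D\eta_n$ are $O(k_n^{-1/2})$, whereas $m=O(k_n)$. So (ii) follows from \eqref{eq:cocycle} and Lemma~\ref{lem:energy}(c), and we have a contradiction.
\end{proof}

We turn to representations supported in the fixed point set.

\begin{lem}\label{lem:nil}
Assume that $C:=\supp\rho$ is a compact subset of $F$, and let $\fn:=\{\xi\in\g:\xi|_C=0\}$. Then $\dd\rho([\fn,\fn])=0$. On $W:=\fn/(\fn\cap\ker\dd\rho)$, the form $\omega$ is non-degenerate and $\cE$ is positive definite.
\end{lem}

\begin{proof}
Let $\fn_1:=\fn$ and $\fn_{r+1}:=[\fn,\fn_r]$. The distribution $\dd\rho(\cdot)\Omega$ has finite order $N$, so that it kills the sections whose $N$-jet vanishes on $C$ (\cite[Thm.~2.3.3]{Ho90}). Thus $\dd\rho(\fn_{N+1})=0$. Suppose that $\dd\rho(\fn_{r+1})=0$ for some $r\geq2$. The cocycle identity gives $\omega(\fn_r,\fn_2)=0$. By \eqref{eq:weyl}, the algebra generated by $e^{\dd\rho(\fn_r)}$ is abelian. It is a factor by Theorem~\ref{thm:split}, so that $\dd\rho(\fn_r)=0$. Descending induction yields $\dd\rho(\fn_2)=0$.

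By \eqref{eq:weyl}, the radical of $\omega$ on $\fn$ exponentiates into the centre of the factor generated by $e^{\dd\rho(\fn)}$. It therefore lies in $\ker\dd\rho$. The assertion on $\cE$ now follows from Lemma~\ref{lem:energy}(a).
\end{proof}

\begin{prop}\label{prop:finite}
Assume that $C:=\supp\rho$ is a compact subset of $F$, contained in a relatively compact coordinate ball over which $\cK$ is trivial. Then $C$ is finite.
\end{prop}

\begin{proof}
Let $\cA$ be the algebra of germs along $C$ of smooth real functions, and $\cI$ the ideal of germs vanishing on $C$. Then $\dd\rho$, $\omega$ and $D$ descend to $\fk\otimes\cA$, where $D=v+\ad Z$ for some $Z\in\fk\otimes\cA$. Since $\fk$ is absolutely irreducible, every $\fk$-invariant subspace of $\fk\otimes\cA$ has the form $\fk\otimes\cA_0$. It is a subalgebra, resp., an ideal, if and only if $\cA_0$ is one. We use the notation of Lemma~\ref{lem:nil}, and let $\rho=\rho_1\otimes\rho_2$ be the splitting defined by $\fn$.

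\textbf{Step 1.} We show that $D$ is bounded on the pre-Hilbert space $(W,\cE)$. We have $W=\fk\otimes W_0$ for an $\cA$-module $W_0$ with $\cI W_0=0$. As $v(\cA)\subseteq\cI$, the operator $D$ is $\cA$-linear on $W$. By the cocycle identity, $\omega$ is $\ad\g$-invariant on $W$. Hence $\omega=\kappa\otimes b$ with $b(fw,w')=b(w,fw')$, and each $f\in\cA$ acts symmetrically for $\cE$. Its norm is at most $\sup_C|f|$, because $c^2-f^2$ is a square in $\cA$ for $c>\sup_C|f|$.

Let $\cI_v\subseteq\cI$ be the ideal generated by the components of $v$, and $P_1$ the characteristic polynomial of $\ad Z$, with coefficients in $\cA$. Modulo the $D$-invariant ideal $\fk\otimes\cI_v$, we have $D=\ad Z$. Thus $P_1(D)$ maps $W$ into the image of $\fk\otimes\cI_v$. This image is a finitely generated $\cA$-module, on which $D$ satisfies a monic polynomial $P_2$ by the Cayley--Hamilton Theorem. So $P_2P_1(D)=0$ on $W$, and there are $l$ and $c$ with
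\[ \|D^lw\|\leq c\sum_{i<l}\|D^iw\|\quad\mbox{ for all }\quad w\in W. \]
As $D$ is skew-symmetric for $\cE$, the ratios $\|D^{i+1}w\|/\|D^iw\|$ are non-decreasing in $i$. It follows that $\|Dw\|\leq\max(1,cl)\|w\|$.

\textbf{Step 2.} We show that $\supp\rho_1$ is finite. Suppose first that $\dim W=\infty$. Choose $0\neq X\in\fk$ and $g\in G$ with $\Ad(g)X=-X$ near $C$, and a sequence $(\zeta_i)$ in $\fn$ such that the $e^{\dd\rho(\zeta_i)}$ generate $\cN$. As $X\otimes W_0$ is infinite dimensional, there are $\xi_n\in\fn$ with
\[ \Ad(g)\xi_n=-\xi_n,\qquad\cE(\xi_n)=1,\qquad\omega(\xi_n,\zeta_i)=0\quad\mbox{ for }i\leq n. \]
Put $\eta_n:=\frac\pi2D\xi_n$. On $\fn$ we have $E=\cE/2$ by Lemma~\ref{lem:energy}(c). In view of Step 1, these sequences contradict Lemma~\ref{lem:central}.

Hence $\dim W<\infty$. Then $\cA$ acts diagonalizably on $W$, through the evaluations at the points of a finite set $C_1\subseteq C$. Sections vanishing near $C_1$ act trivially on $W$, and each such section $\zeta$ is a sum of brackets of sections of the same kind. Thus $\dd\rho([\zeta,\fn])=0$ and, by the cocycle identity, $\omega(\zeta,\fn)=0$. By \eqref{eq:weyl}, $e^{\dd\rho(\zeta)}$ commutes with $\cN$. This proves $\supp\rho_1\subseteq C_1$.

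\textbf{Step 3.} We now replace $\rho$ by $\rho_2$, so that $\dd\rho(\fk\otimes\cI)=0$, and show that $\cM$ is a finite factor. Put $H:=-i\dd\rho(Z)$. Modulo $\fk\otimes\cI$ we have $\alpha_t=e^{t\ad Z}$. Since $G$ has no non-trivial continuous characters, $U_t$ and $e^{itH}$ induce the same automorphism of $\cM$. By (M3), $\phi=\tau(e^{-\beta H}\,\cdot\,)$ for a faithful normal semifinite trace $\tau$. In particular, the spectral projections $\chi_{(-\infty,a]}(H)$ have finite trace.

The average of $\Ad$ over $K$ vanishes. So there are finitely many $g_i\in G$, constant near $C$, and a convex combination with $\sum_it_i\Ad(g_i)Z=0$. On $\cH^\infty$ we obtain
\begin{equation}\label{eq:average}
\sum_it_i\,\rho(g_i)H\rho(g_i)^*=c\1\quad\mbox{ for some }c\in\R.
\end{equation}
The projection $e:=\bigwedge_i\rho(g_i)\chi_{(c+1,\infty)}(H)\rho(g_i)^*$ satisfies $\tau(\1-e)<\infty$. If $\tau(\1)=\infty$, then $q:=e\wedge\chi_{[-n,n]}(H)$ is non-zero for large $n$. The map $t\mapsto e^{itH}qe^{-itH}$ is entire, so that $q\Omega\in\cM'\Omega\subseteq\cH^\infty$ by (M1). The expectation of \eqref{eq:average} in $q\Omega$ gives $c+1\leq c$. Hence $\tau$ is finite, and we normalize it.

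\textbf{Step 4.} Suppose that $\supp\rho$ is infinite. It then contains infinitely many disjoint non-empty relatively open sets. Remark~\ref{rmk:support} lets us split off, one after another, non-trivial factorial tensor factors $\sigma_1,\sigma_2,\dots$ of $\rho$. Let $\tau_n$ be their normalized traces. For $g$ near $\1$, we have $\prod_n|\tau_n(\sigma_n(g))|\geq|\tau(\rho(g))|>0$, so that $|\tau_n(\sigma_n(g))|\to1$.

The constant germs $\fk\subseteq\fk\otimes\cA$ integrate to unitary representations of $K$, also denoted by $\sigma_n$. The elements $a\in K$ with $|\tau_n(\sigma_n(a))|\to1$ form an open subgroup, hence exhaust $K$. Let $p_n$ be the projection onto the $K$-fixed vectors. The orthogonality of characters gives
\[ \int_K|\tau_n(\sigma_n(a))|^2\,da\leq\tau_n(p_n)+\tfrac14(1-\tau_n(p_n)), \]
so that $\tau_n(p_n)\to1$.

Let $x_1,\dots,x_d$ be the coordinates on the ball. Put $h_0:=\1$, and choose $h_i\in G$ equal to $\exp(x_iX)$ near $C$, where $0\neq X\in\fk$ is small. For large $n$, the projection $p:=\bigwedge_{i=0}^d\sigma_n(h_i)p_n\sigma_n(h_i)^*$ is non-zero. By (G3), the elements of $\g$ whose one-parameter groups act by scalars on the range of $p$ form a closed subalgebra. It contains the sections vanishing near $C$, and its image in $\fk\otimes\cA$ contains every $\Ad(h_i)\fk$. This image is therefore $\fk\otimes\cA_0$, for a subalgebra $\cA_0$ containing $\cos(\eps x_i)$ and $\sin(\eps x_i)$ with some small $\eps>0$. By the density of trigonometric polynomials, the closed subalgebra is all of $\g$.

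So $\sigma_n(G)$ acts by scalars on the range of $p$. Then $p$ is central, hence $p=\1$, and $\sigma_n$ is trivial. This contradiction shows that $\supp\rho_2$ is finite, too.
\end{proof}

\begin{thm}[Localization Theorem]\label{thm:loc}
The support of a factorial thermal representation $\rho$ is the union of a locally finite family of closed orbits $O_j$. Moreover, $(\rho,\Omega)\cong\bigotimes_j(\rho_j,\Omega_j)$, where the $\rho_j$ are factorial thermal representations with support $O_j$, unique up to equivalence.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:regular} and~\ref{prop:closed}, $S$ is a locally finite union of closed orbits, and $F\cap\supp\rho$ is open and closed in $\supp\rho$. A point of the latter set has arbitrarily small relatively open neighborhoods $V\subseteq F$ in $\supp\rho$. Proposition~\ref{prop:finite}, applied to $\rho_V$, shows that they are finite. This proves the first assertion.

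Each $O_j$ is open and closed in $\supp\rho$. Remark~\ref{rmk:support} yields $\rho\cong\rho_{O_1}\otimes\dots\otimes\rho_{O_n}\otimes\rho^{(n)}$ with $\supp\rho^{(n)}=\bigcup_{j>n}O_j$. For each $g\in G$, the operator $\rho^{(n)}(g)$ is a scalar for large $n$. As $\Omega$ is cyclic, we obtain the infinite tensor product. In any such decomposition, the $j$-th factor is $\rho_{O_j}$.
\end{proof}

\section{The Classification Theorem}

It remains to treat a single closed orbit. For $x\in F$, let $J^1_x=(\fK_x\otimes T_x^*M)\rtimes\cK_x$ be the group of $1$-jets of sections at $x$. On the ideal $\fK_x\otimes T^*_xM$ we have $D=D_x\otimes\1+\1\otimes A_x$, where $D_x$ is a derivation of $\fK_x$ and $A_x(df)=d(v(f))$.

\begin{dfn}
We call $b\in\Lambda^2T_xM$ \emph{admissible} if the form $\kappa\otimes b$ on $\fK_x\otimes T_x^*M$ is $D$-invariant, and $(\kappa\otimes b)(Dw,w)>0$ for all $w$ outside its radical. Let $W_b$ be the quotient by the radical, and $\cF_b$ the space of its Schr\"odinger representation. With the metaplectic action of $\cK_x$, it carries a projective representation of $J_x^1$. For $b=0$ we have $\cF_b=\C$.
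\end{dfn}

Diagonalizing $D_x$, we can restate admissibility as follows. The form $b$ is $A_x$-invariant, $b(A_xw,w)$ is positive definite modulo the radical of $b$, and the frequencies of $A_x$ on this quotient exceed $\|D_x\|$. At a hyperbolic fixed point, only $b=0$ is admissible.

By the \emph{Gibbs representation} of $(\rho,H)$ we mean the GNS representation of \eqref{eq:gibbs}.

\begin{prop}\label{prop:point}
The factorial thermal representations with support $\{x\}\subseteq F$ are the Gibbs representations of $\cF_b\otimes V$, where $b$ is admissible, $V$ is an irreducible representation of $\cK_x$, and $(b,V)\neq(0,\C)$. They are pairwise inequivalent.
\end{prop}

\begin{proof}
For $C=\{x\}$, the ideal $[\fn,\fn]$ in Lemma~\ref{lem:nil} consists of the sections with vanishing $1$-jet. So $\rho$ factors through $J^1_x$ by Lemma~\ref{lem:factor}. On $\fK_x\otimes T^*_xM$, the $\fK_x$-invariant form $\omega$ equals $\kappa\otimes b$ for a unique $b$, which is admissible by Lemma~\ref{lem:nil}. By the Stone--von Neumann Theorem, $\rho$ is the tensor product of $\cF_b$ with a factor representation of $\cK_x$. It is thus a multiple of a unique $\cF_b\otimes V$.

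For every pair $(b,V)$, the flow is implemented on $V$ by an element of $\fK_x$. On $\cF_b$ it is implemented by a quadratic Hamiltonian with positive definite leading part $\frac12(\kappa\otimes b)(Dw,w)$. Its linear part comes from the component $\fK_x\to W_b$ of $D$, which is a cocycle and hence a coboundary. This Hamiltonian is a displaced harmonic oscillator, so that the Gibbs state exists and is smooth. It is the only normal state of $B(\cF_b\otimes V)$ with the required modular group.
\end{proof}

Let $O$ be a periodic orbit. Then $Q:=\Gamma(O,\cK)$ is isomorphic to a loop group twisted by a diagram automorphism, in such a way that $D=\partial_s+\ad Y$, with $Y$ in a Cartan subalgebra of the fixed point algebra. Its smooth projective positive energy representations are direct sums of irreducible ones. These are the integrable highest weight representations $\cH_\Lambda$ of the corresponding affine Kac--Moody algebra (\cite{PS86}, \cite[Ch.~8]{JN24}).

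\begin{prop}\label{prop:circle}
The factorial thermal representations whose support is a periodic orbit $O$ are the Gibbs representations of the non-trivial $\cH_\Lambda$.
\end{prop}

\begin{proof}
On $\cH_\Lambda$, the operators $e^{-tH}$, $t>0$, are of trace class (\cite{Ka90}), and $g\mapsto\rho(g)e^{-tH}$ is norm-smooth (\cite{NSZ17}). Hence the Gibbs representations are thermal.

Conversely, let $\supp\rho=O$. By Proposition~\ref{prop:regular} and Lemma~\ref{lem:factor}, $\rho$ factors through $Q$. The operators $\dd\rho_0(\xi)=\dd\rho(\xi)+i\int_O\kappa(m,\xi)\,ds$ represent the derived affine algebra on $\cH^\infty$. We shall construct a Hamiltonian which is bounded from below.

\textbf{Step 1.} Choose the positive roots so that their root vectors of large height lower $L$. Since $k>0$, the level is then positive. Let $e$ run through an orthonormal basis of positive root vectors, and put $A_e:=\dd\rho_0(e)$. We have $[L,A_e]=-p_eA_e$, where $p_e\geq c\hgt(e)-c'$ with $c>0$. The number of $e$ of a given height is bounded. Let $A=A_e$ for one of the simple roots. The Casimir identity (\cite[Thm.~2.6]{Ka90} and its proof) provides $a>0$ and a quadratic polynomial $P$ in the self-adjoint Cartan generators, with positive definite leading part, such that
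\[ H_N:=P+a\sum_{\hgt(e)\leq N}A_e^*A_e \]
has the following property: $[H_N,A]-[L,A]$ is a combination, with bounded coefficients, of terms $A_e^*A_{e'}$ in which $e,e'$ have height $N$ or $N+1$.

The multilinear maps $(\xi_1,\dots,\xi_r)\mapsto\dd\rho_0(\xi_1)\cdots\dd\rho_0(\xi_r)\Omega$ are continuous. On root vectors of height at most $N$, they therefore grow polynomially in $N$. The vectors $A_e\Omega$ and $A_eA\Omega$ are eigenvectors of $L$, so that \eqref{eq:tomita} gives
\[ \|A_e\Omega\|=e^{-\beta p_e/2}\|A_e^*\Omega\|,\qquad\|A_eA\Omega\|\leq c''e^{-\beta p_e/2}\|A^*A_e^*\Omega\|. \]
These norms decay exponentially in $\hgt(e)$. By $\|T\psi\|^2\leq\|\psi\|\,\|T^*T\psi\|$, they still do after a bounded number of root vectors of height $O(\hgt(e))$ has been applied. Hence $H_N\Omega$, $AH_N\Omega$ and $H_NA\Omega$ converge, and $[H_N,A]\Omega\to LA\Omega$.

\textbf{Step 2.} Defined as form sums, the $H_N$ are self-adjoint, affiliated with $\cM$, bounded from below and increasing. Their limit form is finite on $\cM'\Omega$. So they converge in the strong resolvent sense to an operator $H$ which is affiliated with $\cM$ and bounded from below. It commutes strongly with $H':=JHJ$. By \eqref{eq:tomita}, $JH_NJ\Omega=H_N\Omega$ and $JH_NJA\Omega=AH_N\Omega$. Step 1 now yields $(H-H')\Omega=0$ and $(H-H')A\Omega=LA\Omega$. As $A\Omega$ is an eigenvector of $L$, the unitary
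\[ R_t:=U_{-t}\,e^{itH}e^{-itH'} \]
fixes $\Omega$ and $A\Omega$. It normalizes $\cM'$, hence commutes with $A$ on $\cM'\Omega$.

The spectral projections $q$ of $|\oline A|$ lie in $\cM$ and commute with $U$, so that $q\Omega=JqJ\Omega$. They thus preserve $\cM'\Omega$, which is therefore a core for $\oline A$. Consequently $R_t$ commutes with $\oline A$ and its adjoint, hence with the subgroup $\SU(2)$ whose raising operator is $\oline A$. These subgroups generate a dense subgroup of $Q$. It follows that $R_t\in\cM'$, i.e., $e^{itH}$ implements $\alpha_t$.

\textbf{Step 3.} The action of $\alpha$ on the loop algebra is equicontinuous. By \cite[Thm.~2.3]{NSZ15}, the vectors $\int f(t)e^{itH}\psi\,dt$, with $\psi\in\cH^\infty$ and $f\in C_c^\infty(\R)$, are smooth for $\rho$ as well as for $H$. By \cite[Thm.~7.2]{Ne10}, $(g,t)\mapsto\rho(g)e^{itH}$ is then a smooth positive energy representation. As $\cM$ is a factor, $\rho$ is a multiple of one $\cH_\Lambda$, and $\phi$ is its Gibbs state.
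\end{proof}

A closed non-compact orbit $O$ is a properly embedded line. The flow identifies $\Gamma_c(O,\cK)$ with $C_c^\infty(\R,K)$, on which it acts by translations. Regard $(0,\infty)$ as an interval in the circle $\R\cup\{\infty\}$. In the vacuum representation of level $k\in\N$, the loops supported there generate a factor of type $\mathrm{III}_1$. The vacuum is cyclic and separating, and its modular group acts by the dilations $e^{\pm2\pi t}$ (\cite{GF93}). For the appropriate orientation of the circle, the substitution $s\mapsto e^{2\pi s/\beta}$ turns this into a factorial thermal representation $\rho_{O,k}$ with support~$O$.

\begin{prop}\label{prop:line}
Every factorial thermal representation whose support is a closed line $O$ is equivalent to $\rho_{O,k}$ for a unique $k\in\N$.
\end{prop}

\begin{proof}
Letting $\delta\to\infty$ in Proposition~\ref{prop:regular}, we get $m=0$. So $\omega$ is determined by $k$. For $t\to\infty$, the weak limit points of $U_t\rho(g)U_t^*$ are central, hence scalar. Thus $\ker L=\C\Omega$.

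We show by induction on the degree that $k$ determines $\phi$ on polynomials in the $\dd\rho(\xi)$. For such a polynomial $A$, write $\phi(A\,\dd\rho(\alpha_t\xi))=\int e^{itp}\,d\nu(p)$. The complex measure $\nu$ has no atom at $0$, because $\dd\rho(\xi)\Omega\perp\Omega$. By \eqref{eq:tomita},
\[ \phi([A,\dd\rho(\alpha_t\xi)])=\int e^{itp}(1-e^{-\beta p})\,d\nu(p). \]
The commutator has at most the degree of $A$. So $\nu$ is determined, and with it $\phi(A\,\dd\rho(\xi))$.

Hence $\rho$ has the same moments as $\rho_{O,k}$. For $\xi=fX$ with $X\in\fk$, the moments of $T:=\dd\rho(\xi)$ in the vacuum are Gaussian, so that $\|T^n\Omega\|\leq c^n\sqrt{n!}$. As $\ad\xi$ is bounded in each $C^r$-norm, we also have $\|((\ad T)^jA)^*A\Omega\|\leq c_A^{j+1}$. Therefore
\[ \|T^nA\Omega\|^2\leq\sum_{j=0}^{2n}\binom{2n}j\|((\ad T)^jA)^*A\Omega\|\,\|T^{2n-j}\Omega\|\leq c_A(c_A+c)^{2n}\sqrt{(2n)!}. \]
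So $e^TA\Omega$ is given by the exponential series, in both representations. The elements $\exp(fX)$ generate $C_c^\infty(\R,K)$. Thus the vectors $A\Omega$ are dense, and the isometry defined by the equality of moments is an equivalence.
\end{proof}

\begin{thm}[Classification Theorem]\label{thm:class}
For every $\beta>0$, forming tensor products gives a bijection onto the set of equivalence classes of factorial thermal representations of $(G,\alpha)$ from the following data: a locally finite set of closed orbits of $v$, together with
\begin{itemize}
\item[\rm(i)] for each fixed point $x$ in the set, a pair $(b,V)\neq(0,\C)$, where $b\in\Lambda^2T_xM$ is admissible and $V$ is a class of irreducible representations of $\cK_x$;
\item[\rm(ii)] for each periodic orbit $O$, a non-trivial highest weight representation $\cH_\Lambda$ of $\Gamma(O,\cK)$;
\item[\rm(iii)] for each line, a level $k\in\N$.
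\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:loc} and Propositions~\ref{prop:point}--\ref{prop:line}, every factorial thermal representation arises from unique data. Conversely, let data be given. For each $g\in G$, almost all $\rho_j(g)$ are scalars, so that $\bigotimes_j(\rho_j,\Omega_j)$ is defined. It generates the tensor product of the factors $\rho_j(G)''$, because each orbit has a neighborhood meeting no other one. This is a factor, and its modular group is the product of the modular groups.

Near $\1$, the state is $\exp\sum_j\log\phi_j$ on the weak direct product of the central extensions belonging to the orbits. It is smooth because direct sums of smooth maps preserving $0$ are smooth (\cite[Prop.~7.1]{Gl03}). By \cite[Thm.~7.2]{Ne10}, $\bigotimes_j\Omega_j$ is a smooth vector.
\end{proof}

\begin{cor}\label{cor:compact}
Let $M$ be compact, and let the flow be arbitrary.
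\begin{itemize}
\item[\rm(a)] Every factorial thermal representation is the Gibbs representation of a finite tensor product
\begin{equation}\label{eq:finite}
\bigotimes_i\cH_{\Lambda_i}\otimes\bigotimes_j(\cF_{b_j}\otimes V_j)
\end{equation}
over distinct periodic orbits and fixed points. In particular, it is of type I and of positive energy.
\item[\rm(b)] Let $\rho$ be an irreducible projective unitary representation of $G$ in which $e^{itH}$ implements $\alpha_t$. If, for one $\beta>0$, the operator $e^{-\beta H}$ is of trace class and \eqref{eq:gibbs} is smooth on a central Lie group extension of $G$, then $\rho$ is of the form \eqref{eq:finite}. Conversely, each representation \eqref{eq:finite} has these properties for all $\beta>0$.
\end{itemize}
\end{cor}

\begin{proof}
In a compact manifold there are no closed lines, and locally finite families are finite. This gives (a) and the converse in (b). Under the assumptions of (b), the Gibbs representation is thermal by \cite[Thm.~7.2]{Ne10}. It is a multiple of $\rho$, so that (a) applies.
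\end{proof}

\begin{rmk}
The data in Theorem~\ref{thm:class} do not depend on $\beta$. A non-trivial factorial thermal representation exists if and only if the flow has a closed orbit. For example, an irrational flow on a torus has none. For the gradient flow of a Morse function on a compact manifold, all of them come from finite dimensional evaluation representations at critical points.
\end{rmk}

\appendix
\section{Appendix}

\subsection{Modular theory}

Let $\Omega$ be a cyclic and separating unit vector for $\cM$, with $\phi,J,\Delta,L,U$ as in Definition~\ref{def:thermal}. We use the following facts from \cite[Chs.~VI, VIII, IX]{Ta03}.
\begin{itemize}
\item[(M1)] We have $J\cM J=\cM'$, $JLJ=-L$, and $J\Delta^{1/2}a\Omega=a^*\Omega$ for $a\in\cM$. If $t\mapsto U_taU_t^*$ extends to an entire function, then $a\Omega\in\cM'\Omega$.
\item[(M2)] Every $U$-invariant von Neumann subalgebra of $\cM$ is the range of a normal conditional expectation preserving $\phi$.
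\item[(M3)] If $\Ad U_t=\Ad e^{itH}$ on $\cM$ for a self-adjoint $H$ affiliated with $\cM$, then $\phi=\tau(e^{-\beta H}\,\cdot\,)$ for a faithful normal semifinite trace $\tau$.
\end{itemize}

\begin{lem}\label{lem:uniform}
For each $R>0$ there is a constant $c_R$ such that
\[ \|yu\Omega\|\leq c_R\|y\Omega\|+R^{-1/2}\big(\la u\Omega,Lu\Omega\ra+2/\beta\big)^{1/2}\|y\| \]
for all $y\in\cM$ and all unitaries $u\in\cM$ with $u\Omega$ in the domain of $L$.
\end{lem}

\begin{proof}
Choose $f\in C_c^\infty(\R,[0,1])$ equal to $1$ on $[-R,R]$. From $\|\Delta^{1/2}u\Omega\|=1$ and $|p|\leq p+\frac2\beta e^{-\beta p}$ we obtain
\[ \|u\Omega-f(L)u\Omega\|^2\leq R^{-1}\big(\la u\Omega,Lu\Omega\ra+2/\beta\big). \]
Write $f(-p)e^{-\beta p/2}=\int h(t)e^{itp}\,dt$ with a Schwartz function $h$, and put $z:=\int h(t)U_tu^*U_t^*\,dt\in\cM$. By (M1), $f(L)u\Omega=JzJ\Omega$. Hence $\|yf(L)u\Omega\|\leq\|h\|_{L^1}\|y\Omega\|$.
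\end{proof}

\subsection{Gauge algebras and gauge groups}

For open $V\subseteq M$, the Lie algebra $\Gamma_c(V,\fK)$ is perfect. We also use the following facts.
\begin{itemize}
\item[(G1)] Every continuous $2$-cocycle on $C_c^\infty(V,\fk)$ has the form $\lambda(\kappa(\xi,d\eta))+m([\xi,\eta])$, with a current $\lambda$ vanishing on exact forms and a continuous linear functional $m$ (\cite[\S4.2]{PS86}, \cite{JW13}). Both are unique: on pairs $(fX,gY)$, the first term is symmetric and the second is skew in $X,Y$.
\item[(G2)] There is a smooth map $\Phi\colon[0,1]^2\to C_c^\infty((0,\delta),K)$, equal to $\1$ near the boundary, over which the left invariant $2$-form $\frac1{2\pi}\int\kappa(\xi,\eta')\,ds$ has integral $2\pi$. It corresponds to a generator of $\pi_3(K)$ (\cite[\S4.4]{PS86}).
\item[(G3)] The group $G$ is locally exponential. For a closed subgroup $G_1$, the set $\{\xi:\exp(\R\xi)\subseteq G_1\}$ is a closed subalgebra of $\g$ (\cite[Ch.~IV]{Ne06}).
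\end{itemize}

\begin{lem}\label{lem:factor}
Let $r\colon G\to Q$ be the natural map, where $Q=J^1_x$, or $Q=\Gamma_c(O,\cK)$ for a closed one-dimensional orbit $O$. If $\dd\rho$ vanishes on $\ker\mathop{\bf L}(r)$, then $\oline\rho$ factors through a projective representation of $Q$ for which the ray of $\Omega$ is smooth.
\end{lem}

\begin{proof}
The map $\mathop{\bf L}(r)$ has a continuous linear right inverse $\sigma$. As $G$ and $Q$ are locally exponential, $\exp\xi\mapsto\oline\rho(\exp\sigma\xi)$ is a local homomorphism of $Q$. It extends to $Q$, which is $1$-connected because $K$ is $2$-connected. Its composition with $r$ agrees with $\oline\rho$ near $\1$, hence everywhere.
\end{proof}

\end{document}
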